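\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\bbF{{\mathbb F}}
\def\bbQ{{\mathbb Q}}

\title{A Short Proof of Smyth's Conjecture over $\mathbb{F}_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Abstract}
Hardt and Yin proved that polynomials $a_1,\dots,a_n \in \bbF_q[t]$ are the coefficients of a linear relation among Galois conjugates exactly when they satisfy Smyth's local conditions. We give a short, self-contained proof by writing the conjugates down. They are polynomials in $t$ whose coefficients are linearly independent roots of one explicit additive polynomial. The proof needs no balanced multisets, no count of solutions, and no form of Hilbert's irreducibility theorem. For a triple of height $d\geq 1$, the method gives conjugates of degree less than $q^{d^2}$, where the original construction can give degree $(q^d-1)!$.

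\section{Introduction}

Which linear equations $\sum_{i=1}^n a_i\gamma_i=0$ over a field $K$ can be solved in Galois conjugates? Smyth \cite{Smy86} raised this question for $K=\bbQ$ and found an obstruction at each place. In the general form given by Hardt and Yin \cite{HY22}, his conditions are the following \textit{absolute value criteria over $K$}.
\begin{enumerate}
\item $|a_i| \leq \sum_{j\neq i}|a_j|$ for each $i$ and each archimedean $|\cdot|$ on $K$.
\item $|a_i| \leq \max_{j\neq i}|a_j|$ for each $i$ and each nonarchimedean $|\cdot|$ on $K$.
\end{enumerate}

Smyth conjectured that there is no other obstruction over $\bbQ$. Hardt and Yin proved the analogous statement over $\bbF_q(t)$. Ellenberg and Hardt \cite{EH25} later proved the conjecture itself, and they treated all global function fields by an algebro-geometric local-to-global argument.

Both proofs over $\bbF_q(t)$ go through a combinatorial reformulation due to Smyth. One first finds a \textit{balanced multiset}, that is, a finite list of solutions in $K^n$ in which every coordinate takes the same values with the same multiplicities. Hardt and Yin do this by counting the solutions of bounded degree with one coordinate prescribed, working modulo prime powers and applying the Chinese Remainder Theorem. One then adds up the solutions in the list, weighted by the roots of a polynomial with full symmetric Galois group. Such a polynomial exists because $K$ is Hilbertian.

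We keep Smyth's idea of a weighted sum of solutions, and Hardt and Yin's idea of bounding degrees, but we take the weights from the roots of an \textit{additive} polynomial. The Galois group can then make any invertible $\bbF_q$-linear substitution in the weights, so multiplicities no longer matter. It is enough that each of $1,t,\dots,t^d$ occurs in each coordinate, where $d=\max_i\deg a_i$. This takes only $n(d+1)$ solutions, and division with remainder supplies them. The Galois group we need is computed directly from Hensel's lemma and Eisenstein's criterion.

Section \ref{prelims} fixes terminology. In Section \ref{setup} we construct the conjugates, state Hardt and Yin's result as Theorem \ref{main}, and prove its easy direction. Section \ref{proof} completes the proof. Section \ref{degree}, which is not needed for the theorem, shows that the method also gives relations of much smaller degree.

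\section{Preliminaries}\label{prelims}

From now on $K=\bbF_q(t)$. This field has no archimedean absolute values, so only criterion (2) is relevant. We write $V_N$ for the space of polynomials in $\bbF_q[t]$ of degree less than $N$, including $0$. Spans, dimensions and linear independence are over $\bbF_q$ unless we say otherwise.

Our terminology follows \cite{HY22}. A tuple $(a_1,\dots,a_n)\in\bbF_q[t]^n$ is \textit{coprime} if its entries have no common irreducible factor, and its \textit{height} is $\max_i\deg a_i$. A \textit{linear Galois relation} is an equation $\sum_i a_i\gamma_i=0$ in which $\gamma_1,\dots,\gamma_n\in\overline K$ are nonzero roots, not necessarily distinct, of one irreducible polynomial over $K$. The \textit{degree} and \textit{Galois group} of the relation are those of this polynomial. A coprime tuple admitting such a relation is a \textit{Smyth tuple}.

Besides basic Galois theory, we use three textbook facts. In the last two, $R=k[[z]]$ for a field $k$.
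\begin{itemize}
\item A nonarchimedean absolute value on $K$ extends to one on $\overline K$.
\item (Hensel) If $P\in R[X]$, then each simple root in $k$ of $P \bmod z$ lifts to a unique root of $P$ in $R$.
\item (Eisenstein, applied to the reversed polynomial) If $Q\in R[X]$ reduces modulo $z$ to a nonzero constant, and $z$ divides its leading coefficient exactly once, then $Q$ is irreducible over $k((z))$.
\end{itemize}

\section{Smyth's Conjecture over $\bbF_q(t)$}\label{setup}

We begin with our source of conjugates. Given $m\geq1$, choose distinct monic irreducibles $p_1,\dots,p_m\in\bbF_q[t]$, and let $W\subset\overline K$ be the set of roots of
\begin{equation}\label{P}
P(X)=X+p_1X^q+p_1p_2X^{q^2}+\dots+p_1p_2\cdots p_mX^{q^m}.
\end{equation}
The map $x\mapsto P(x)$ is $\bbF_q$-linear and $P'=1$. Hence $W$ is a vector space of dimension $m$, the extension $K(W)/K$ is Galois, and its group $G$ acts linearly on $W$.

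\begin{prop}\label{transitive}
For $0\leq r\leq m$, the group $G$ is transitive on linearly independent $r$-tuples in $W$. In particular, the elements
\[
u_0+u_1t+\dots+u_{r-1}t^{r-1}, \qquad u_0,\dots,u_{r-1}\in W \text{ linearly independent},
\]
are all conjugate over $K$.
\end{prop}

\begin{proof}
The case $r=0$ is trivial. Assume the claim for some $r<m$. Let $\lambda\in\overline{\bbF}_q$ be a root of $p_{r+1}$, let $R=\overline{\bbF}_q[[t-\lambda]]$, and let $E\supset K$ be the fraction field of $R$. We regard $\overline K$ as a subfield of $\overline E$.

Modulo $t-\lambda$, the polynomial $P$ has degree $q^r$ and derivative $1$. By Hensel's lemma it has exactly $q^r$ roots in $R$, so the subspace $U=W\cap R$ has dimension $r$. Write $P=Q\cdot\prod_{u\in U}(X-u)$ with $Q\in R[X]$. Comparing degrees modulo $t-\lambda$ shows that $Q$ reduces to a nonzero constant. Its leading coefficient $p_1\cdots p_m$ has a simple zero at $\lambda$, so $Q$ is irreducible over $E$ by Eisenstein's criterion. Thus $\Gal(E(W)/E)$ is transitive on the set $W\setminus U$ of roots of $Q$. Its elements restrict to elements of $G$ that fix $U$ pointwise.

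Fix a basis $e_1,\dots,e_r$ of $U$ and a vector $e_{r+1}\in W\setminus U$. Given an independent $(r+1)$-tuple, use the inductive hypothesis to move its first $r$ entries to $e_1,\dots,e_r$. The last entry then lies outside $U$, so it can be moved to $e_{r+1}$ without disturbing the others.
\end{proof}

\begin{remark}
The case $r=m$ says that $G=\GL(W)$, and any additive polynomial with this property would serve. Their existence is well known. It follows from a theorem of Dickson together with Hilbert irreducibility (see \cite[\S 9]{BEM23}), and Abhyankar gave explicit examples (see the introduction of \cite{GM22}). M\"uller \cite{Mul23} treats a family of examples using Hensel's lemma and a group-theoretic classification. We chose \eqref{P} so that nothing of this kind has to be quoted.
\end{remark}

Here is the theorem to be proved.

\begin{theorem}[{Hardt--Yin \cite[Thm.~4.2]{HY22}}]\label{main}
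For $n\geq3$, the Smyth tuples in $\bbF_q[t]^n$ are exactly the coprime tuples that satisfy the absolute value criteria over $\bbF_q(t)$.
\end{theorem}

The necessity of the criteria is due to Smyth \cite[Cor.~2]{Smy86}. We include the standard argument.

\begin{lemma}\label{necessary}
Every Smyth tuple satisfies the absolute value criteria.
\end{lemma}

\begin{proof}
Let $\sum_j a_j\gamma_j=0$ be a linear Galois relation. Fix an index $i$ and an absolute value on $K$, and extend the latter to $\overline K$. After applying a $K$-automorphism of $\overline K$ to the relation, we may assume that no conjugate of $\gamma_i$ has larger absolute value than $\gamma_i$. Then
\[
|a_i||\gamma_i|\leq\max_{j\neq i}|a_j||\gamma_j|\leq|\gamma_i|\max_{j\neq i}|a_j|,
\]
and we divide by $|\gamma_i|\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The criteria enter only through B\'ezout's identity with a degree bound. As in \cite[Prop.~5.1]{HY22}, we divide by a coefficient of top degree, but we need only the existence of a solution.

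\begin{lemma}\label{bezout}
Let $(a_1,\dots,a_n)$ be a coprime tuple of height $d$ satisfying the absolute value criteria, and let $N\geq d$. For each $i$, every $f\in V_{N+d}$ can be written as $\sum_{j\neq i}a_jx_j$ with all $x_j\in V_N$.
\end{lemma}

\begin{proof}
By the criteria at the finite places, an irreducible dividing every $a_j$ with $j\neq i$ would also divide $a_i$. These $a_j$ are therefore coprime, and $f=\sum_{j\neq i}a_jx_j$ for some $x_j\in\bbF_q[t]$. By the criterion for $|a|=q^{\deg a}$, some $a_h$ with $h\neq i$ has degree $d$. For each $j\neq i,h$, replace $x_j$ by its remainder modulo $a_h$, adjusting $x_h$ to preserve the sum. These $x_j$ now lie in $V_d\subset V_N$. Then $a_hx_h=f-\sum_{j\neq i,h}a_jx_j$ lies in $V_{N+d}$, so $x_h\in V_N$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
($\Rightarrow$): See Lemma \ref{necessary}.

($\Leftarrow$): Let $(a_1,\dots,a_n)$ be a coprime tuple of height $d$ satisfying the criteria. For $1\leq i\leq n$ and $0\leq r\leq d$, Lemma \ref{bezout} with $N=d+1$ and $f=-a_it^r$ gives a solution $x^{(i,r)}\in V_{d+1}^n$ of $\sum_ja_jx_j=0$ whose $i$th coordinate is $t^r$. Take $m=n(d+1)$ in \eqref{P}, choose a basis $(w_{i,r})$ of $W$ indexed by the same pairs, and set
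\[
(\gamma_1,\dots,\gamma_n)=\sum_{i,r}w_{i,r}\,x^{(i,r)}.
\]
This is a linear combination of solutions, so $\sum_i a_i\gamma_i=0$.

Fix $i$ and collect powers of $t$ in the $i$th coordinate. We get
\[
\gamma_i=u_0+u_1t+\dots+u_dt^d,\qquad u_r\in w_{i,r}+\operatorname{span}\{w_{j,s}: j\neq i\}.
\]
Thus $u_0,\dots,u_d$ are linearly independent. Since this holds for every $i$, the $\gamma_i$ are conjugate by Proposition \ref{transitive}. Finally, since $m>d+1$, we can replace $u_0$ by a vector of $W$ outside the span of $u_0,\dots,u_d$. This gives a conjugate of $\gamma_i$ different from $\gamma_i$, so $\gamma_i\neq0$.
\end{proof}

\section{Degree and Galois Group of the Relations}\label{degree}

Hardt and Yin show that some Smyth triples of height $d$ admit no linear Galois relation of degree below $q^d-1$, while their construction can produce degree $(q^d-1)!$ \cite[\S 6]{HY22}. They also ask which Galois groups occur \cite[Question~8.2]{HY22}. Running our construction on a basis of the solution space gives information on both points.

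\begin{cor}\label{small}
Let $(a_1,\dots,a_n)$ be a Smyth tuple of height $d\geq1$, with $n\geq 3$, and put $m=(n-2)d$. Then it admits a linear Galois relation with Galois group $\GL_m(\bbF_q)$ and degree
\[
\prod_{r=0}^{d-1}(q^m-q^r)<q^{(n-2)d^2}.
\]
\end{cor}

\begin{proof}
By Lemmas \ref{necessary} and \ref{bezout}, the map $V_d^n\to V_{2d}$ given by $x\mapsto\sum_ja_jx_j$ is onto, and its kernel projects onto $V_d$ in each coordinate. The kernel therefore has a basis $x^{(1)},\dots,x^{(m)}$, and for each $i$ the $i$th coordinates of these vectors span $V_d$. Use this $m$ in \eqref{P}, take a basis $w_1,\dots,w_m$ of $W$, and set $(\gamma_1,\dots,\gamma_n)=\sum_kw_kx^{(k)}$. Then $\sum_i a_i\gamma_i=0$. The $m\times d$ matrix of coefficients of the $i$th coordinates has rank $d$, so $\gamma_i=\sum_{r<d}u_rt^r$ with $u_0,\dots,u_{d-1}\in W$ independent. By Proposition \ref{transitive}, the conjugates of each $\gamma_i$ are exactly the sums of this form.

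Next, the $w_k$ are linearly independent over $K$. This is clear if $m=1$. If $m\geq2$ and $\sum_kc_kw_k=0$ with $c_k\in K$, fix $k$ and choose $l\neq k$. Apply the element of $G$ that sends $w_k$ to $w_k+w_l$ and fixes the other basis vectors. Subtracting the original equation gives $c_kw_l=0$, so $c_k=0$.

It follows that the map $W^d\to\overline K$ given by $(u_r)\mapsto\sum_ru_rt^r$ is injective. Hence the $\gamma_i$ are nonzero, and their degree is the number of independent $d$-tuples in $W$, which is the stated product. An element of $G$ fixing all the conjugates fixes every such tuple and is therefore trivial. So the Galois group of the relation is $G=\GL(W)$.
\end{proof}

For example, take $q=2$ and the triple $(t^2,\,t^2+t+1,\,1)$. If $v$ and $w$ are distinct nonzero roots of $X+tX^2+t(t+1)X^4$, then
\[
\gamma_1=(v+w)+wt,\qquad \gamma_2=v+wt,\qquad \gamma_3=v+(v+w)t
\]
are conjugates of degree $6$ with $t^2\gamma_1+(t^2+t+1)\gamma_2+\gamma_3=0$.

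\end{document}
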